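\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Emb}{Emb}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Diff}{Diff}
\DeclareMathOperator{\LB}{LB}
\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\BC}{\mathbb C}
\newcommand{\BR}{\mathbb R}
\newcommand{\BZ}{\mathbb Z}
\newcommand{\mD}{\mathcal D}
\newcommand{\mE}{\mathcal E}
\newcommand{\mG}{\mathcal G}
\newcommand{\mL}{\mathcal L}
\newcommand{\mM}{\mathcal M}
\newcommand{\mR}{\mathcal R}
\newcommand{\mRs}{\mR^{\mathrm{std}}}
\newcommand{\stwostwo}{S^2\times S^2}
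\newcommand{\ii}{\mathbf i}
\newcommand{\wrd}[1]{\langle #1\rangle}

\begin{document}

\title{Loops of Spheres and Double Point Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Gabai, Gay and Hartman that a homomorphism to $\BZ_2$ separates some loop of embedded 2-spheres in $\stwostwo$, and each of its stabilizations, from all light bulb loops. In place of finger and Whitney discs we use the double point surface of a null-homology of the loop.
\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}

The theory of 2-knots studies the path components of the space $\Emb(S^2,X^4)$ of smooth embeddings. Much less is known about the fundamental groups of these components. Budney and Gabai \cite{BG} found essential loops of spheres in $S^4$ and of discs in $S^2\times B^2$, and loops of spheres in $S^2\times B^2$ were found in \cite{FGHK}. These results are proved by reduction to families of arcs and circles.

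Gabai, Gay and Hartman \cite{GGH} then found a loop of spheres in $\stwostwo$ that does not come from a loop of discs in $S^2\times B^2$. They count intersections between finger and Whitney discs, show that the count survives a long list of moves, and determine the moves that occur in a 2-parameter family. We know of no other proof of their theorem. The purpose of this paper is to give one that needs only transversality, isotopy extension and the classical description of $\pi_3$. We begin with the statement.

\begin{definition}
Let $X=\#^k\stwostwo$ and let $S=S_1\sqcup\dots\sqcup S_k$ be $k$ copies of $S^2=\BC\cup\infty$. Give each summand of $X$ coordinates $(z,w)$. The \emph{green spheres} $\mG=G_1\cup\dots\cup G_k$ are the spheres $\{w=0\}$. The \emph{standard embedding} $\mRs:S\to X$ sends $x\in S_i$ to the point $(0,x)$ of the $i$'th summand. The space $\LB\subset\Emb(S,X)$ of \emph{light bulb embeddings} consists of those $\mR$ that are transverse to $\mG$ and have $|\mR(S_i)\cap G_j|=\delta_{ij}$.
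\end{definition}

\begin{theorem}[Gabai--Gay--Hartman]\label{main}
For every $k\ge1$ there is a surjective homomorphism
\[
\mD:\pi_1\big(\Emb(\sqcup^kS^2,\#^k\stwostwo),\mRs\big)\to\BZ_2
\]
that vanishes on the image of $\pi_1(\LB,\mRs)$. Moreover, there is a single class $\beta\in\pi_1(\Emb(S^2,\stwostwo),\mRs)$ whose image under the natural inclusion has $\mD(\beta)=1$ for every $k$.
\end{theorem}

The natural inclusion keeps the other $k-1$ spheres stationary; see Remark \ref{inclusion}. Our loop spins one tube of a sphere around another.

\begin{example}\label{example}
In $\BR\times S^2\subset\stwostwo$, join the spheres $\{z=0\}$, $\{z=1\}$ and $\{z=2\}$ by thin tubes about the arcs $[0,1]\times\{4\}$ and $[1,2]\times\{6\}$. The resulting sphere is obtained from $\mRs$ by pushing a small disc across a 3-ball, so it is isotopic to $\mRs$ relative to a neighborhood of $\infty$. Now drag the tubes, within $\{|w|>2\}$, until some chart $\BR\times\BR\times\BC$ of that region meets the sphere exactly in the two cylinders
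\[
(s,0,e^{\ii\phi})\quad\text{and}\quad(0,t,3+e^{\ii\psi}),
\]
one from each tube. Here $\ii=\sqrt{-1}$. Let $\chi$ be a compactly supported function with $\chi(0)=1$. For $b\in\BC$ with $|b|\le3$, define a map $F^\beta_b$ by changing the second cylinder to
\[
(0,t,3+\chi(t)(b-3)+e^{\ii\psi}).
\]
The double points of this family are given by $s=t=0$ and $b=e^{\ii\phi}-e^{\ii\psi}$. They are transverse and form a torus, and there are none when $|b|=3$. Let $\beta$ be the loop of embeddings $\{F^\beta_b:|b|=3\}$, joined to $\mRs$ by the isotopy above.
\end{example}

Here is an outline of the proof. Suppose that a loop of embeddings bounds a family $F$ of maps parametrized by a surface. The double points of $F$ also form a surface, and each of them determines a path in $X$ that goes out along one sheet and back along the other. In \S2 we define $\mu(F)\in\BZ_2$ by counting the paths that meet suitable parallel copies of the green spheres twice and adding a correction term. We find that $\mu(F^\beta)=1$. In \S3 we show that $\mu$ vanishes on closed families, by deforming them to families whose double points can be listed. In \S4 we show that light bulb loops contribute nothing. The theorem is deduced in \S5.

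The study of embeddings through the double points of a homotopy goes back to Haefliger \cite{Ha}, Dax \cite{Da} and Hatcher--Quinn \cite{HQ}, and $\mu$ is a characteristic number of a double point manifold of the kind they consider. Gabai \cite{Ga} applied Dax's invariant to arcs and discs in 4-manifolds; see the survey \cite{Ko}, and \cite{LWXZ} for closed surfaces. We use only the obstruction side of this theory, which needs no hypothesis on codimension. Example \ref{example} is the spinning operation of \cite{BG,Ga} applied to the cores of the tubes. The loop space classes of \S1 are a counting form of Chen's iterated integrals \cite{Ch}, and similar counts of collinear points appear in \cite{KS,BCSS}. The pattern of indices in our count was suggested by the cross term $|\mathcal F_{ij}\cap\mathcal W_{ji}|$ of \cite{GGH}, but no result of that paper is used.

\begin{remark}
The loop of \cite{GGH} gives rise to the barbell diffeomorphism of $S^4$ \cite{GH}, and \cite{GGH} announces that its invariant detects an exotic diffeomorphism. An exotic diffeomorphism of $S^4$ has since been found by gauge theory \cite{KPT}, using an invariant that vanishes on the barbell. We prove all of Theorem \ref{main}, but we do not identify our $\mD$ and $\beta$ with the ones constructed in \cite{GGH}, and we make no claim about $\Diff(S^4)$.
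\end{remark}

\section{Preliminaries}

Homology and cohomology have $\BZ_2$ coefficients unless others are shown, and parameter spaces need not be orientable. We form $X$ by summing each $\stwostwo$ to $S^4$ along a small ball about $(\infty,\infty)$. In the $l$'th summand put
\[
p_l=(0,\infty),\qquad r_l=\{z=5\},\qquad g_l=\{w=5\}.
\]
Let $N\subset X$ be the union of the $k$ sets $\{|w|\le2\}$. Let $Y$ be the wedge of $k$ spheres $Y_l=\{|w|\le2\}/\{|w|=2\}$. Define $v:X\to Y$ to be the coordinate $w\in Y_l$ on the $l$'th component of $N$ and the wedge point $*$ outside $N$.

\begin{definition}
Let $\mM$ be the space of smooth maps $S\to X$ that are homotopic to $\mRs$ and agree with it near the points $\infty_i\in S_i$. Let $\mM_0\subset\mM$ consist of the maps for which the preimage of each $p_i$ is $\{\infty_i\}$. Let $\mE$ be the path component of $\mRs$ in $\Emb(S,X)$, and from now on let $\LB$ also denote the path component of $\mRs$. Put $\mE_0=\mE\cap\mM_0$ and $\LB_0=\LB\cap\mM_0$.

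A \emph{family} $F=(F_b)$ over a compact manifold $B$ is a smooth map $B\times S\to X$. A condition imposed near a point of $S$ must hold on a neighborhood independent of $b$. We always write $h=v\circ F$.
\end{definition}

We use the following classical facts, in which $\Wh$ is the Whitehead product and $M$ is a simply connected space.

\begin{enumerate}
\item[(A)] (Isotopy extension \cite{Pa}.) Restriction of embeddings to their 1-jets at finitely many points is a fibration. Lifts can be made by ambient isotopies supported near the tracks of those points.
\item[(B)] (\cite{Wh1}.) For the evaluation fibration $\Map(S^2,M)\to M$, based at a map $r$, the boundary map $\pi_2(M)\to\pi_1(\Omega^2M)=\pi_3(M)$ is $a\mapsto\pm\Wh(a,r)$. This is the loop in which $r$ is joined to the base point by an arc and the arc sweeps out $a$.
\item[(C)] (\cite{Wh2,Hi}.) Fix generators of $\pi_2(M)$. The kernel of $\pi_3(M)\to H_3(M;\BZ)$ is generated by their compositions with the Hopf map and the Whitehead products of pairs of distinct generators. If $M$ is a finite wedge of 2-spheres and 3-spheres, then these classes formed from the 2-spheres, together with the 3-spheres, are a basis of the free abelian group $\pi_3(M)$.
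\end{enumerate}

Our cohomology classes are defined by counting. A system with $n$ more equations than unknowns defines a mod 2 cochain on the singular $n$-simplices in general position. If its solution sets are compact, then this cochain is a cocycle, since the solutions over an $(n+1)$-simplex form a compact 1-manifold.

\begin{definition}\label{words}
Let $K$ be a finite tree with base point $*$, with finitely many 2-spheres attached, each at one point. An example is $Y$. Given a word $\omega=a_1\cdots a_n$ in these spheres, choose distinct \emph{marked points} $\hat a_\nu\in a_\nu$ off the tree. Define $\wrd\omega\in H^n(\Omega K)$ by counting the times $s_1<\dots<s_n$ at which a loop passes through $\hat a_1,\dots,\hat a_n$. Any two choices of marked points are joined by a path of choices, so they give the same class. In words we write $r_l$ for the sphere $Y_l$.

Write $x\prec y$ if $x$ and $y$ lie in the same plane $S_i\setminus\infty_i$ and $y$ is directly above $x$. Let $f:B\times S\to K$ be equal to $*$ near the $\infty_i$. Its restrictions to the upward vertical lines of $S_i$ form a map $B\times\BR\to\Omega K$, equal to the constant loop outside a compact set. Pulling back $\wrd\omega$ gives a class
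\[
[\omega]_i\in H^n_c(B\times\BR)=H^{n-1}(B),
\]
which counts the chains $x_1\prec\dots\prec x_n$ in $S_i$ with $f_b(x_\nu)=\hat a_\nu$. For a family in $\mM$ we take $f=h$.
\end{definition}

Thus $[a]_i$ is the degree of $f_b|S_i$ over $a$, and the value of $[aa']_i$ on a loop is the linking number of the preimages of the two marked points. In particular, if $a\neq a'$, then it is $1$ on $\Wh(a,a')$ and $0$ on the product of any other pair of spheres.

\begin{lemma}\label{shuffle}
For any spheres $a,a'$ of $K$,
\[
[aa']_i=[a'a]_i,\qquad[aaa]_i=0,\qquad[aa]_i^2=0.
\]
\end{lemma}

\begin{proof}
Sorting the times by their order gives $\wrd a\wrd{a'}=\wrd{aa'}+\wrd{a'a}$ and $\wrd a\wrd{aa}=3\wrd{aaa}$. Products vanish in $H^*_c(B\times\BR)$, which is the reduced cohomology of a suspension. This proves the first two equations. Counting with signs lifts $[aa]_i$ to $H^1(B;\BZ)$. It is therefore pulled back from a circle and has square zero.
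\end{proof}

\section{The double point invariant}

Let $C$ be obtained from $S\times S$ by replacing the diagonal with its circle bundle of normal directions. We write its points as $(x,y)$, a direction being understood when $x=y$. The involution that swaps $x$ and $y$ is free on $C$.

\begin{definition}
A family $F$ is \emph{generic} if the equation $F_b(x)=F_b(y)$ is transverse on $B\times C$ and on each of its faces. Near the diagonal the equation is written in coordinates and divided by $|y-x|$, so on $\partial C$ it says that $dF_b$ kills the given direction. The solutions, modulo the swap, form the \emph{double point manifold} $\Sigma(F)$. It is compact, it has the same dimension as $B$, and its boundary lies over $\partial B$ or in $\{x=y\}$.
\end{definition}

By the transversality theorem a small perturbation makes a family in $\mM$ generic, relative to $\partial B$ if it is already generic there. No perturbation is needed near the $\infty_i$, since the equation has no solution with both points there.

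\begin{definition}\label{weight}
Given a family $F$ in $\mM$, let $Z$ be the space of $(b,x,y)\in B\times C$ with $x,y\neq\infty$ and $h_b(x)=h_b(y)$, modulo the swap. Let $Z_0\subset Z$ be the subset where $x=y$.

Consider such a triple with $x\in S_i$ and $y\in S_j$. Let $\gamma_x$ be the path in $Y$ obtained by applying $h_b$ to the vertical ray that rises from infinity to $x$. Then $\ell=\gamma_x\gamma_y^{-1}$ is a loop based at $*$. If $i=j$, let $\zeta\in S^1\subset\BC$ be the direction from $x$ to $y$. Otherwise let $\zeta$ be the sign of $j-i$. Define two counts.
\begin{itemize}
\item $e_m$ counts the times $s$ with $\ell(s)=0\in Y_m$.
\item $q$ counts the times $s<t$ with $\ell(s)=\bar\zeta\in Y_j$ and $\ell(t)=-\bar\zeta\in Y_i$.
\end{itemize}
The solution sets are compact because $\bar\zeta$, $-\bar\zeta$, $0$ and $*$ are distinct. The swap reverses $\ell$, negates $\zeta$ and exchanges $i$ with $j$, so it preserves both counts. Over $Z_0$ the loop has the form $\gamma\gamma^{-1}$, and we keep this form when putting $(\zeta,\ell)$ in general position. Both counts are even there: a passage of $\gamma$ through $0$ gives two times $s$, and passages through $\bar\zeta$ and $-\bar\zeta$, in either order, give two pairs $s<t$. We obtain classes $e_m\in H^1(Z,Z_0)$ and $q\in H^2(Z,Z_0)$.

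The \emph{weight} $W\in H^2(Z,Z_0)$ is given, on the part of $Z$ with one point in $S_i$ and the other in $S_j$, by
\[
W=q+\sum_m[r_ir_j]_m\,e_m.
\]
Here $[r_ir_j]_m=[r_jr_i]_m$ is pulled back from $B$.
\end{definition}

\begin{definition}
A \emph{filling} is a generic family $F$ in $\mM_0$ over a compact surface $B$, whose restriction $\partial F$ to $\partial B$ lies in $\mE_0$. It is \emph{closed} if $\partial B=\emptyset$. For a filling we have $(\Sigma(F),\partial\Sigma(F))\subset(Z,Z_0)$, and we define
\[
\mu(F)=W[\Sigma(F),\partial\Sigma(F)]\in\BZ_2.
\]
\end{definition}

Note that $\mu$ is zero on a family of embeddings and is additive when fillings are glued along boundary circles. Nearly all of our calculations use the next formula.

\begin{lemma}\emph{(Weight formula)}\label{formula}
Let $\Sigma\to Z$ be a map of a closed surface, given by ordered triples $(b,x,y)$ with $x\in S_i$, $y\in S_j$ and $h_b(x)=h_b(y)=*$. Let $\wrd\omega_x$ and $\wrd\omega_y$ be the pullbacks of $\wrd\omega$ by the loops $\gamma_x$ and $\gamma_y$. Let $\theta$ be the pullback by $\zeta$ of the generator of $H^1(S^1)$. Then on $\Sigma$ we have $e_m=\wrd{r_m}_x+\wrd{r_m}_y$ and
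\begin{equation}\label{five}
W=\wrd{r_jr_i}_x+\wrd{r_j}_x\wrd{r_i}_y+\wrd{r_ir_j}_y+\theta e_i+\sum_m[r_ir_j]_m\,e_m.
\end{equation}
\end{lemma}

\begin{proof}
We claim that $q=\ell^*\wrd{r_jr_i}+\theta e_i$. If $i\neq j$, then $\theta=0$ and this is the definition. If $i=j$, then $q$ is pulled back from a class in
\[
H^2(S^1\times\Omega Y)=H^2(\Omega Y)\oplus\theta H^1(\Omega Y).
\]
Fixing $\zeta$ shows that its first component is $\wrd{r_ir_i}$. A basis of $H_1(\Omega Y)$ is given by the circles of loops that sweep out the $Y_m$ by upward vertical chords. On the product of $S^1$ with the $m$'th circle there is no solution if $m\neq i$, and there is one transverse solution, with $\bar\zeta=-\ii$, if $m=i$. So the second component is $\theta\wrd{r_i}$, as claimed. Now sort the solutions according to the half of $\gamma_x\gamma_y^{-1}$ in which each time falls.
\end{proof}

\begin{lemma}\label{beta}
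For every $k$, the family of Example \ref{example}, with the other spheres stationary, is a filling with $\mu(F^\beta)=1$.
\end{lemma}

\begin{proof}
The double point surface is $\alpha_1\times\alpha_2$, where $\alpha_1,\alpha_2\subset S_1\setminus\infty$ are cross sections of the two tubes and $\alpha_2$ lies inside $\alpha_1$. The motion takes place outside $N$, so $h_b$ is independent of $b$. Hence the fifth term of \eqref{five} is zero. So are the first and third, which are pulled back from circles.

Let $u_1,u_2$ generate $H^1(\alpha_1),H^1(\alpha_2)$. The circle $\alpha_1$ encloses two points of $h^{-1}(0)$ and $\alpha_2$ encloses one, so $\wrd{r_1}_x=0$ and $\wrd{r_1}_y=u_2$. Since the circles are nested, $\theta=u_1$. Therefore $W=u_1u_2$.
\end{proof}

\begin{lemma}\emph{(Homotopy invariance)}\label{invariance}
Closed fillings that are homotopic as families in $\mM$ have the same value of $\mu$.
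\end{lemma}

\begin{proof}
The double point manifold of a generic homotopy is a cobordism, relative to $\{x=y\}$, between the two double point surfaces. It lies in $Z$ except where one of the two points, say $x$, is some $\infty_i$. Generically this happens along finitely many interior circles $\Lambda$, and for large $\rho$ each has a solid torus neighborhood given by $|x|\ge\rho$. It suffices to show that $W$ vanishes on the boundary of this neighborhood.

Shrink the coordinates $(b,y)$ to the core $\Lambda$, leaving $x$ alone. This is a homotopy in $Z$, as $h_b(x)=h_b(y)=*$ throughout. It ends at the product torus $\Lambda\times\{|x|=\rho\}$. Suppose that $y\in S_j$, and let $u$ generate $H^1$ of the second factor. As $x$ goes around the circle, $\gamma_x$ runs once through the images of the vertical lines of $S_i$ and is otherwise constant. Hence
\[
\wrd{r_m}_x=\delta_{im}u,\qquad\wrd{r_jr_i}_x=[r_jr_i]_i\,u,\qquad\theta=\delta_{ij}u.
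\]
Classes depending only on $(b,y)$ come from $\Lambda$ and vanish in degree two. The five terms of \eqref{five} are therefore
\[
[r_jr_i]_i\,u,\qquad\delta_{ij}u\wrd{r_i}_y,\qquad0,\qquad\delta_{ij}u\wrd{r_i}_y,\qquad[r_ir_j]_i\,u,
\]
and their sum is zero by Lemma \ref{shuffle}.
\end{proof}

\section{$\mu$ vanishes on closed fillings}

\begin{proposition}\label{closed}
If $F$ is a closed filling, then $\mu(F)=0$.
\end{proposition}

\noindent\emph{Idea of the proof.} Push the family into a spine of the punctured $X$, and then displace the image of each point $x$ off the spine by an amount that records $x$. Two sheets on the same sphere of the spine can then never meet, and only two kinds of double points remain.

\begin{construction}\label{spine}
Near $a=r_l$ use the coordinates $(u,n)=(w,z-5)$, and near $a=g_l$ use $(u,n)=(z,w-5)$. In both cases $a=\{n=0\}$. Let $T$ be a star with $2k+1$ leaves, one of which is the base point $*$. Form $K$ by attaching disjoint copies of the spheres $r_l,g_l$ to the other leaves, each at its point $u=8$. Parametrize an initial segment of the edge leaving each sphere by $t\in[0,2]$.

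Let $\Delta\subset\BC$ be a small disc about $0$. Choose a smooth function $\varphi$ with $\varphi=0$ on $[0,1]$, $\varphi'>0$ on $(1,2]$ and $\varphi(2)=1$. Define $\Phi:K\times\Delta\to X$ on each sphere and on its initial segment by
\[
\Phi(u,\xi)=(u,\xi),\qquad\Phi(t,\xi)=(8+t,\ \xi+\ii\varphi(t)).
\]
Continue the segments along disjoint framed arcs to a ball, in which they form the product of a planar star with $\Delta$. We do this so that $\Phi|T\times\Delta$ is injective, is a smooth embedding over each edge, misses $N$, and has no further intersections with the thickened spheres.

For $\xi\neq\eta$ the equation $\Phi(\kappa,\xi)=\Phi(\kappa',\eta)$ has, up to order, exactly the following solutions.
\begin{enumerate}
\item[(I)] $\kappa=5+\eta\in r_l$ and $\kappa'=5+\xi\in g_l$.
\item[(II)] $\kappa=t\in(1,2)$ is on the edge leaving a sphere $a$, $\kappa'=8+t\in a$, and $\eta-\xi=\ii\varphi(t)$.
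\end{enumerate}
They are transverse, since $\Phi$ is a local diffeomorphism at $(\kappa',\eta)$.

Let $D_i\subset S_i$ be the unit disc. By positive scalings and translations, let $\iota$ send the $D_i$ to disjoint discs in $\Delta$ centered on the real axis. Thus $\iota y$ is directly above $\iota x$ exactly when $x\prec y$. Prolong the edge at $*$ slightly, and cap off the circles $\Phi(*,\iota\,\partial D_i)$ by disjoint discs in the resulting slab. This extends $x\mapsto\Phi(*,\iota x)$ to a smooth embedding of $S$. Apply to $\Phi$ and the caps an ambient isotopy, supported outside $N$, after which the caps agree with $\mRs$ near the $\infty_i$. This changes neither $v\circ\Phi$ nor the list of solutions.

Given $f:B\times S\to K$, equal to $*$ outside a compact subset of the interiors of the $D_i$, define
\[
F^f_b(x)=\Phi(f_b(x),\iota x)\quad\text{for }x\in D_i,
\]
and extend by the caps. We take $f$ to be smooth away from the preimages of the vertices and constant to infinite order along them. Any $f$ can be deformed to have this property. Then $F^f$ is a smooth family of immersions.
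\end{construction}

\begin{proof}[Proof of Proposition \ref{closed}]
Since $B$ is compact, the image of $F$ meets some neighborhood of $p_1$ only in the standard sphere. So there is a point $p$ near $p_1$ missed by $F$, by $\Phi$ and by the caps. The map $\Phi(\cdot,0):K\to X\setminus p$ is an integral homology isomorphism of simply connected spaces, hence a homotopy equivalence. It follows that $f\mapsto F^f$ is a weak equivalence from $(\Omega^2K)^k$ to the space of maps $S\to X\setminus p$ that are standard near the $\infty_i$. By Lemma \ref{invariance} we can therefore assume that $F=F^f$. We take $f$ transverse to the finitely many conditions that appear below.

The map $h$ is $f$ followed by the collapse of $K$ onto $Y$, so words in the $r_l$ give the same classes for $f$ as for $h$. Since $F_b$ is homotopic to $\mRs$,
\begin{equation}\label{degrees}
[r_l]_i=\delta_{il},\qquad[g_l]_i=0.
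\end{equation}
The surface $\Sigma(F)$ is closed and is the disjoint union of the solution sets of (I) and (II), with $(\kappa,\xi)=(f_b(x),\iota x)$ and $(\kappa',\eta)=(f_b(y),\iota y)$. In both cases the two points are ordered and $h_b(x)=h_b(y)=*$, so Lemma \ref{formula} applies. We show that each type contributes zero, by pushing $W$ forward to $H^2(B)$.

\vskip 6pt
\noindent\emph{Case 1: Double points of type} (I).
Fix $l$ and let $x\in S_i$, $y\in S_j$. The equations
\[
f_b(x)=5+s\,\iota y\in r_l,\qquad f_b(y)=5+s\,\iota x\in g_l,\qquad s\in[0,1],
\]
define a cobordism in $Z$ from this part of $\Sigma(F)$ to the fiber product $P\times_BQ$. Here $P\subset B\times S_i$ and $Q\subset B\times S_j$ are the preimages of $5\in r_l$ and $5\in g_l$. By Definition \ref{words}, for possibly empty words $\omega,\omega'$ the class $\wrd\omega_x\wrd{\omega'}_y$ on $P\times_BQ$ pushes forward to $[\omega r_l]_i[\omega'g_l]_j$. If $i=j$, then $\theta$ is dual to the curve on which $x\prec y$. On this curve $e_i$ counts the preimages of the marked point of $r_i$ between $x$ and $y$, because those below $x$ are counted twice. Using \eqref{degrees}, the five terms of \eqref{five} give
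\begin{gather*}
0,\qquad[r_jr_l]_i[r_ig_l]_j,\qquad\delta_{il}[r_lr_jg_l]_j,\\
\delta_{ij}[r_lr_jg_l]_j,\qquad\delta_{il}\sum_m[r_lr_j]_m[r_mg_l]_j.
\end{gather*}
Sum over $i$. The third term cancels the fourth, and the second cancels the fifth by Lemma \ref{shuffle}.

\vskip 6pt
\noindent\emph{Case 2: Double points of type} (II).
Fix the sphere $a$ and let $x\prec y$ lie in $S_i$. Consider the equations
\[
f_b(x)=t,\qquad f_b(y)=8+t\in a,\qquad t=s\,\varphi^{-1}(|\iota y-\iota x|)+\tfrac32(1-s)
\]
for $s\in[0,1]$. The values $f_b(x)$ and $f_b(y)$ stay in disjoint compact subsets of $K\setminus*$, so the solution set is compact and misses the diagonal. It is a cobordism in $Z$ from this part of $\Sigma(F)$ to the surface on which $t=3/2$. There $\theta=0$.

The point $t=3/2$ separates $a$ from $*$ and from the other spheres. Put $\varepsilon_m=1$ if $a=r_m$ and $\varepsilon_m=0$ otherwise. On a vertical line through $y$, the number of possible points $x$ below $y$ is then odd. If $c\prec y$ maps into $r_m$, then the number between $c$ and $y$ is $1+\varepsilon_m$ mod 2.

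Let $c,d$ denote preimages of two marked points of $r_i$. The first term of \eqref{five} counts the chains $c\prec d\prec x\prec y$, and gives $(1+\varepsilon_i)[r_ir_ia]_i$. The second counts the configurations with $c\prec x\prec y$ and $d\prec y$. It gives the same class once for each order of $c$ and $d$, hence zero. The third counts those with $c\prec d\prec y$ and $x\prec y$, and gives $[r_ir_ia]_i$. The sum of the three is $\varepsilon_i[r_ir_ir_i]_i$, which is zero by Lemma \ref{shuffle}.

In the same way $e_m$ pushes forward to
\[
(1+\varepsilon_m)[r_ma]_i+[r_ma]_i=\varepsilon_m[r_mr_m]_i.
\]
Summed over $a$ and $i$, the fifth term therefore gives
\[
\sum_{i,m}[r_ir_i]_m[r_mr_m]_i=\sum_i[r_ir_i]_i^2=0.
\]
Here the terms with $i\neq m$ cancel in pairs, and the last equality is again Lemma \ref{shuffle}.
\end{proof}

\section{Light bulb loops}

We first account for having fixed our embeddings near the $\infty_i$.

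\begin{lemma}\emph{(Base points)}\label{base}
Suppose that $\alpha\in H_1(\mE_0)$ is zero in $H_1(\mM_0)$ and that its image in $H_1(\mE)$ comes from $H_1(\LB)$. Then $\alpha$ is represented by a loop in $\LB_0$ based at $\mRs$.
\end{lemma}

\begin{proof}
Let $V$ be the space of $k$-tuples of tangent 2-frames at distinct points of $X$, and let $V'$ be the same space for $X\setminus\mG$. Both are simply connected, since $X$, $X\setminus\mG$ and the space of 2-frames in $\BR^4$ are. Let $\LB'\subset\LB$ consist of the embeddings that send no $\infty_i$ into $\mG$. By (A), taking 1-jets at the $\infty_i$ gives fibrations $\mE\to V$ and $\LB'\to V'$. Linearizing near the $p_i$ shows that their fibers are weakly equivalent to $\mE_0$ and $\LB_0$. A small reparametrization moves any loop of $\LB$ into $\LB'$. Hence both maps
\begin{equation}\label{onto}
\pi_1(\LB_0)\to\pi_1(\LB')\to\pi_1(\LB)
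\end{equation}
are onto. We also have the Serre exact sequence
\[
H_2(\mE)\to H_2(V)\xrightarrow{\ \partial\ }H_1(\mE_0)\to H_1(\mE)\to0,
\]
in which $\partial$ takes the classes from $H_2(V')=\pi_2(V')\otimes\BZ_2$ to loops in $\LB_0$.

The cokernel of $H_2(V')\to H_2(V)$ has a basis of spherical classes $\sigma_{ij}$, in which the $i$'th point sweeps out $r_j$ and the other points are fixed. Precomposing $\mRs$ with the half turns of $S_i$ gives a map $\BR P^2\to\mE$. Exactly one half turn takes $\infty$ to a given generic point, so this map represents $\sigma_{ii}$ in the cokernel. By exactness $\partial\sigma_{ii}$ is also represented by a loop in $\LB_0$. It follows that
\[
\alpha=\lambda+\sum_{i\neq j}c_{ij}\,\partial\sigma_{ij}
\]
for some loop $\lambda$ in $\LB_0$ and some $c_{ij}\in\BZ_2$.

Evaluate $[r_ir_j]_i$ on this equation, for $i\neq j$. It vanishes on $\alpha$ by hypothesis, and on $\lambda$ because there $S_i$ never meets $G_j$. By (B), composing $\partial\sigma_{ij}$ with $v$ gives $\pm\Wh(r_j,r_i)$ on $S_i$ and trivial loops on the other spheres. So the sum evaluates to $c_{ij}$, and $c_{ij}=0$.
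\end{proof}

\begin{lemma}\emph{(Light bulb fillings)}\label{light bulb}
Let $\lambda$ be a loop in $\LB_0$, based at $\mRs$, that is zero in $H_1(\mM_0)$. Then $\lambda=\partial F$ for a filling $F$ with $\mu(F)=0$.
\end{lemma}

\begin{proof}
Let $\mL\subset\mM_0$ consist of the maps $F$ such that, for each $i$, the preimage of $G_i$ is the point $0\in S_i$ and $w(F(x))=x$ near that point. Again we keep only the path component of $\mRs$.

\vskip 6pt
\noindent\emph{Step 1: We can assume that $\lambda$ lies in $\mL$.}

A homology within $\mE_0$ adds no double points, so we are free to change $\lambda$ by one. For $\mR\in\LB'$ consider the derivative of $w\circ\mR$ at the point of $S_i\setminus\infty$ that maps to $G_i$. It lies in $GL_2^+(\BR)\simeq S^1$, so a loop in $\LB'$ has $k$ winding numbers. Rotations of the $S_i$ about $0$ and $\infty$ realize all values, and so by \eqref{onto} do loops in $\LB_0$. Taking two marked points very near $0\in Y_i$ shows that the $i$'th winding number of $\lambda$ is congruent to $[r_ir_i]_i(\lambda)=0$ mod 2. After multiplying $\lambda$ by the square of a loop in $\LB_0$ we can assume that its winding numbers are zero.

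The local inverses of $w\circ\mR$ along $\lambda$ now form contractible loops of germs of embeddings $(\BC,0)\to\BC$. By isotopy extension they extend to contractible loops of compactly supported diffeomorphisms of $\BC$. Reparametrizing by these moves $\lambda$ into $\mL$.

\vskip 6pt
\noindent\emph{Step 2: The map $H_1(\mL)\to H_1(\mM_0)$ is injective.}

Both spaces are products over the components of $S$, so consider the $i$'th factors. Put $X_0=X\setminus\{p_1,\dots,p_k\}$ and $U=X_0\setminus\mG$. The factor of $\mM_0$ has fundamental group $\pi_3(X_0)$. It suffices to find generators for $\pi_1$ of the factor $\mL_i$ whose images in $\pi_3(X_0)\otimes\BZ_2$ are linearly independent.

Up to homotopy, an element of $\mL_i$ is a point of $G_i$ together with a map of an annulus into $U$, running from the meridian of $G_i$ at that point to a fixed small circle near $p_i$. Restriction to a spanning arc of the annulus is a fibration with fiber $\Omega^2U$. Its base is the space of paths in $U$ from a parallel copy of $G_i$ to a fixed point. Now $U$ is simply connected and $\pi_2(U)$ is free on the $g_j$, so $\pi_1$ of the base is generated by the $g_j$ with $j\neq i$. To lift $g_j$, pinch a band of the annulus near $p_i$ to an arc and let the arc sweep out $g_j$. By (B) this lift maps to $\pm\Wh(g_j,r_i)\in\pi_3(X_0)$.

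The remaining generators come from $\pi_3(U)$. Let $\Pi_l$ be a small 3-sphere about $p_l$ and let $\Gamma_l$ be the $l$'th connected sum sphere. The group $H_3(U;\BZ)$ is generated by cross sections of the $2k$ ends of $U$, hence by $\Pi_1,\dots,\Pi_k$ and $\Gamma_1,\dots,\Gamma_{k-1}$. By (C), these spheres generate $\pi_3(U)$ together with the Hopf classes and Whitehead products of the $g_j$.

On the other hand $X_0$ is homotopy equivalent to the wedge of the $r_l$, the $g_l$ and $\Gamma_1,\dots,\Gamma_{k-1}$. In $\pi_3(X_0)\otimes\BZ_2$ we have $\Gamma_k=\Gamma_1+\dots+\Gamma_{k-1}$. We also have $\Pi_l=\Wh(r_l,g_l)+\Gamma_l$, since the top cell of $\stwostwo$ is attached by the Whitehead product. So each $\Pi_l$, and each lift of a $g_j$ with $j\neq i$, involves a basis element from (C) that occurs in no other generator. The other generators are themselves distinct basis elements. This proves the independence.

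\vskip 6pt
\noindent\emph{Step 3: A filling $F$ in $\mL$ has $\mu(F)=0$.}

Choose $\epsilon>0$ such that, for all $b$ and $i$, the preimage under $F_b$ of the $i$'th set $\{|w|\le\epsilon\}$ is the disc $\{|x|\le\epsilon\}\subset S_i$, and $w(F_b(x))=x$ on it. Shrinking $N$ to radius $\epsilon$ changes $v$ by a homotopy, which does not affect $\mu$. After rescaling $w$ and $x$ we can therefore assume that $h_b(x)=x\in Y_i$ for $x\in S_i$ with $|x|\le2$, and that $h_b(x)=*$ otherwise. All double points lie in $A=\{2<|x|<\infty\}$. Since $h_b$ is independent of $b$ we have $W=q$, and we can forget the coordinate $b$.

If $i\neq j$, then $\ell$ never visits $Y_j$ before $Y_i$, so $q=0$. If $i=j$, then $\Sigma(F)$ defines a class in the homology of the unordered pairs in $A$ relative to the diagonal. This group is unchanged by blowing up the diagonal, so it is
\[
H_2(\Sym^2A,A)\cong H_2(\Sym^2S^1,S^1)=\BZ_2.
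\]
It is generated by the M\"obius band of pairs on the circle $|x|=3$, along whose boundary $\zeta$ is tangent to the circle. We show that $q$ has no solutions on this band.

Suppose that both times fall in $\gamma_x$. Then $-\bar\zeta$ is directly above $\bar\zeta$, so $\zeta=\ii$ and $x=3\ii$. But no chord or tangent points straight up from $3\ii$. The case in which both fall in $\gamma_y^{-1}$ differs from this one by the swap. Suppose that one falls in each. Then $x$ is above $\bar\zeta$ and $y$ is above $-\bar\zeta$, so
\[
|y-x|\operatorname{Re}\zeta=\operatorname{Re}(y-x)=-2\operatorname{Re}\zeta.
\]
Hence $\operatorname{Re}\zeta=0$ and $x=y=3\ii$. This is impossible, as the tangent there is horizontal.

\vskip 6pt
By Steps 1 and 2, $\lambda$ bounds a family in $\mL$ over a compact surface. It has no double points near the points $0\in S_i$, so it can be made generic within $\mL$. Step 3 completes the proof.
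\end{proof}

\section{Proof of the main theorem}

\begin{proposition}\label{well defined}
If $F$ is a filling and the class of $\partial F$ in $H_1(\mE)$ comes from $H_1(\LB)$, then $\mu(F)=0$.
\end{proposition}

\begin{proof}
By Lemma \ref{base} there is a family in $\mE_0$, over a compact surface, whose boundary consists of $\partial F$ and a based loop $\lambda$ in $\LB_0$. In particular $\lambda$ is zero in $H_1(\mM_0)$. By Lemma \ref{light bulb} it bounds a filling $F'$ with $\mu(F')=0$. The three families glue to a closed filling, so $\mu(F)+\mu(F')=0$ by Proposition \ref{closed}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Fix $k$ and let $H$ be the cokernel of $H_1(\LB)\to H_1(\mE)$, a vector space over $\BZ_2$. The boundaries of fillings form a subspace of $H$. Since $\mu$ is additive under disjoint union, Proposition \ref{well defined} shows that $[\partial F]\mapsto\mu(F)$ is a well defined linear function on this subspace. Extend it to a linear function on $H$, and let $\mD$ be the composition
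\[
\pi_1(\mE,\mRs)\to H_1(\mE)\to H\to\BZ_2.
\]
This is a homomorphism that vanishes on $\pi_1(\LB,\mRs)$. The loop $\beta$ of Example \ref{example} was chosen independently of $k$, and $\mD(\beta)=\mu(F^\beta)=1$ by Lemma \ref{beta}. In particular $\mD$ is onto.
\end{proof}

\begin{remark}\label{inclusion}
To include a loop of spheres from $\stwostwo$ into $X$ one chooses a representative that misses the point $o=(\infty,\infty)$. The value of $\mD$ does not depend on this choice. Indeed, the space of pairs consisting of a sphere and a point off it has the same fundamental group as $\Emb(S^2,\stwostwo)$, because the complement of $\mRs$ is simply connected. This space fibers over $\stwostwo$ with fiber $\Emb(S^2,\stwostwo\setminus o)$. So two choices differ by the image of $\pi_2(\stwostwo)$ under the boundary map. The generator $\{z=\infty\}$ misses $\mRs$ and has trivial image. The generator $\{w=\infty\}$ misses $\mG$, so its image is a light bulb loop.
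\end{remark}

\end{document}
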